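# Integral acyclicity and extremal torsion of sum complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linial, Meshulam and Rosenthal asked whether a sum complex can be $\mathbb Z$-acyclic when its defining set is not an arithmetic progression. We show that in each fixed dimension this is impossible once the number $n$ of vertices is large, for prime and composite $n$ alike. In fact the homology of such a complex is infinite or exponentially large in the number of facets. For prime $n$ we determine the exponential growth rate of the maximum torsion, which solves a problem of Meshulam asymptotically. We also give an exact formula for the order of the integral homology.

## 1. Introduction

Throughout, $k\ge2$, $m=k+1$, and $n>m$ is coprime to $m$. Let $A=\{a_1,\dots,a_m\}\subset\mathbb Z_n$ have $m$ elements. The *sum complex* $X_A$ has the full $(k-1)$-skeleton on $\mathbb Z_n$, and its $k$-faces are the $m$-sets whose sum lies in $A$. It has $N=\binom{n-1}{k}$ such faces. Put
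$$H_A=H_{k-1}(X_A;\mathbb Z).$$
The complex is $\mathbb Q$-acyclic (a *hypertree*) iff $H_A$ is finite, and $\mathbb Z$-acyclic iff $H_A=0$. Call $A$ a *primitive progression* if $A=\{a,a+d,\dots,a+kd\}$ with $\gcd(d,n)=1$.

### Previous results

Linial, Meshulam and Rosenthal [LMR] computed the Betti numbers of $X_A$ over fields of characteristic not dividing $n$. For prime $n$ they proved that $X_A$ is always a hypertree, and that it is $k$-collapsible iff $A$ is a progression. They asked whether other $\mathbb Z$-acyclic sum complexes exist, and conjectured that most $X_A$ are not $\mathbb Z$-acyclic.

For $n=p$ prime, Meshulam [Me] extended the computation to sets of any size and to characteristic $p$. In particular $p\nmid|H_A|$. He recorded the general bound $|H_A|\le m^{N/2}$ and the computed example $|H_A|>1.17^N$ for $A=\{0,1,19\}\subset\mathbb Z_{83}$. He posed the problem of determining or estimating the maximum torsion of sum complexes.

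Kalai's enumeration [K] gives, non-constructively, hypertrees with torsion about $(m/e)^{N/2}$. Mészáros [Mé] proved that random determinantal hypertrees have a deterministic exponential rate of torsion growth. I know of no earlier answer to the questions of [LMR] and [Me].

### New results

**Theorem A.** For each $k\ge2$ there is $n_0(k)$ such that, for $n\ge n_0(k)$, the complex $X_A$ is $\mathbb Z$-acyclic if and only if $A$ is a primitive progression. In particular, for prime $n\ge n_0(k)$ it is $\mathbb Z$-acyclic iff it is $k$-collapsible.

This follows from a quantitative statement. Let $\mathbb T$ be the unit circle and $\mathfrak m(P)=\int_{\mathbb T^d}\log|P|$ the Mahler measure. Put
$$\beta=\mathfrak m(1+x+y)=0.32306\ldots,\qquad \gamma_m=\mathfrak m\big(\det(x_{ij})_{i,j\le m}\big),\qquad \tau(A)=\frac mN\log|H_A|.$$

**Theorem B.** Fix $k\ge2$.

1. If $H_A$ is finite and $A$ is not a primitive progression, then
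$$\beta-O_k(n^{-1/k}\log n)\le\tau(A)\le\gamma_m+O_k(n^{-1/k}\log n).$$
2. The upper bound is sharp and typical. For $n=p$ prime and $\delta>0$, the proportion of sets $A$ with $|\tau(A)-\gamma_m|>\delta$ is $O_{k,\delta}(1/p)$. Hence
$$\lim_{p\to\infty}\max_A|H_A|^{1/N}=e^{\gamma_m/m}.$$
This limit is $\exp\big(3\zeta(3)/(2\pi^2)\big)=1.2004\ldots$ for $k=2$, and $(1+O(m^{-1/2}))\sqrt{m/e}$ in general.
3. The lower bound is sharp for $k=2,3$. For $A=\{0,1,3\}$ and $A=\{0,1,3,4\}$, we have $\tau(A)\to\beta$ as $n\to\infty$ through primes.

Let $\omega=e^{2\pi i/n}$. Since $\gcd(m,n)=1$, translation acts freely on the $m$-subsets of $\mathbb Z_n$. Let $\mathcal R$ be a set of orbit representatives, so $|\mathcal R|=N/m$. For an ordered set $B=(b_1,\dots,b_m)$ put
$$M_B=(\omega^{b_ia_j})_{i,j},\qquad \Delta_B=\det(\omega^{b_i(j-1)})_{i,j}.$$

**Theorem C.** Let $R=\mathbb Z[\omega,1/n]$. Then $H_A\otimes R\cong\bigoplus_{B\in\mathcal R}R^m/M_BR^m$, and
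$$|H_A|=n^{-\frac12\binom{n-2}{k-1}}\prod_{B\in\mathcal R}|\det M_B|=\prod_{B\in\mathcal R}\left|\frac{\det M_B}{\Delta_B}\right|,$$
where the value $0$ means that $H_A$ is infinite.

The isomorphism is a module version of the Fourier computations in [LMR, Me]. The order formula also covers the primes dividing $n$.

The last theorem proves the conjecture of [LMR] for prime $n$ uniformly in the dimension.

**Theorem D.** Let $n=p$ be prime. If $X_A$ is $\mathbb Z$-acyclic, then $A=c-A$ for some $c$. Consequently, whenever $3\le m\le p-3$, the proportion of sets $A$ with $X_A$ $\mathbb Z$-acyclic is at most $8/(p-1)$. For $k=2$, the classification in Theorem A holds for every prime $p\ge5$.

The threshold $n_0(k)$ is not explicit, and I do not claim that $\beta$ is optimal for $k\ge4$.

### Method and quoted tools

By Theorem C, $\tau(A)$ is essentially the mean of $\log|\det M_B|$. The difficulty is that a nonzero minor might be exponentially small. Dimitrov [D] proved that the averages of $\log|P|$ over the $n$-torsion points where $P\ne0$ converge to $\mathfrak m(P)$, for a *fixed* integer polynomial $P$. Here $A$ varies with $n$, so we need a uniform estimate. It is proved in Sections 3 and 4. Sections 5 and 6 then bound the resulting Mahler measures.

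Besides classical facts, we use the following three results.

**(L)** Lawton [L, Theorem 1]. If $P\in\mathbb C[z]$ is monic with $r\ge2$ nonzero coefficients, then $\{z\in\mathbb T:|P(z)|\le\eta\}$ has measure at most $C_r\eta^{1/(r-1)}$.

**(H)** Habegger [H, Theorem 2], in a special case. Let $X$ be the zero set in $[0,1]^d$ of a real-analytic function on $\mathbb R^d$. Let $X^{\rm alg}$ be the union of the connected positive-dimensional semialgebraic subsets of $X$. For $\varepsilon>0$ there are $c\ge1$ and $\theta\in(0,1]$ such that the following holds for all $\Lambda\ge1/\theta$ and $q\ge1$. Among the rational points of height at most $q$ at distance less than $q^{-\Lambda}$ from $X$, all but at most $cq^\varepsilon$ are at distance less than $q^{-\theta\Lambda}$ from $X^{\rm alg}$. Distances are in the maximum norm.

**(Ax)** A consequence of Ax's theorem [Ax]. If $g_1,\dots,g_s$ are analytic algebraic functions on an interval, with pairwise nonconstant differences, then the functions $e^{2\pi ig_j}$ are linearly independent over $\mathbb C$.

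Implied constants depend only on $k$ unless stated otherwise. We write $\mu_q$ for the group of $q$-th roots of unity, and $\log^-x=\max(0,-\log x)$.

## 2. The exact formula

**Proof of Theorem C.** Identify the augmented chain complex of the full simplex with the exterior algebra on generators $e_x$, $x\in\mathbb Z_n$. The boundary $\partial$ is contraction with the functional $e_x\mapsto1$. Let $C\subset\bigwedge^m$ be spanned by the $k$-faces of $X_A$, and let $Z=\partial\bigwedge^m$. Both have rank $N$, and $H_A=Z/\partial C$.

Over $R$, use the basis $f_b=n^{-1}\sum_x\omega^{bx}e_x$, and put $f_B=f_{b_1}\wedge\dots\wedge f_{b_m}$. Then $\partial f_B=0$ if $0\notin B$, and $\partial f_B=\pm f_{B\setminus\{0\}}$ otherwise. Thus the vectors
$$h_{B,i}=\partial f_{B-b_i}\qquad(B\in\mathcal R,\ 1\le i\le m)$$
are, up to sign, the $f_{B'}$ with $|B'|=k$ and $0\notin B'$. They form a basis of $Z\otimes R$.

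The operator $e_x\mapsto\omega^xe_x$ sends $f_b$ to $f_{b+1}$. Its $\omega^a$-eigenspace on $\bigwedge^m$ is spanned by the faces with sum $a$. The same eigenspace has the basis
$$g_{B,a}=\sum_{t\in\mathbb Z_n}\omega^{-at}f_{B+t}\qquad(B\in\mathcal R).$$
So the $g_{B,a}$ with $a\in A$ form a basis of $C\otimes R$. Since
$$\partial g_{B,a}=\sum_i\omega^{ab_i}h_{B,i},$$
the boundary map is block diagonal with blocks $M_B$. This proves the isomorphism.

Over $\mathbb C$, declare the faces orthonormal. The $g_{B,a}$ are orthogonal, as are the $h_{B,i}$, and all have squared norm $n^{-k}$. So $\partial$ multiplies volumes by $\prod_B|\det M_B|$. The lattice $C$ has covolume $1$. Hence, if the product is nonzero,
$$|H_A|\operatorname{covol}(Z)=\prod_{B\in\mathcal R}|\det M_B|.$$

The lattice $Z$ has the basis $\partial(e_0\wedge e_S)=e_S-e_0\wedge\partial e_S$, where $|S|=k$ and $0\notin S$. Its Gram matrix is $I+\partial^*\partial$ on $\bigwedge^k\mathbb C^{n-1}$. There $\partial^*\partial+\partial\partial^*=(n-1)I$, so $\partial^*\partial/(n-1)$ is a projection, of rank $\binom{n-2}{k-1}$. Therefore $\operatorname{covol}(Z)^2=n^{\binom{n-2}{k-1}}$.

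Finally, $\prod_{b<b'}|\omega^b-\omega^{b'}|=n^{n/2}$, and each pair lies in $\binom{n-2}{k-1}$ sets of size $m$. So $\prod_{B\in\mathcal R}|\Delta_B|=\operatorname{covol}(Z)$. ∎

When $H_A$ is finite, Theorem C gives
$$\tau(A)=\mathbb E_B\log|\det M_B|-\frac{mk\log n}{2(n-1)},\tag{1}$$
where $B$ is a uniformly random $m$-set.

**Lemma 1.** If $A$ is a primitive progression, then $H_A=0$. If $A$ is any other progression, then $H_A$ is infinite. Whenever $H_A$ is finite,
$$\gcd(a-a',n)\le k\quad\text{for all distinct }a,a'\in A.\tag{2}$$

*Proof.* Let $A$ be a progression with difference $d$. If $d$ is a unit, then $|\det M_B|=|\Delta_{dB}|$. Multiplication by $d$ permutes the translation classes, so $|H_A|=1$. Otherwise $td=0$ for some $t\ne0$, and $M_B$ has two proportional rows when $0,t\in B$.

If $g=\gcd(a-a',n)\ge m$, choose $B$ inside the subgroup of order $g$. Then $M_B$ has two equal columns. ∎

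**Proof of Theorem D.** The quotient $\det M_B/\Delta_B$ is, up to sign, a Schur polynomial evaluated at roots of unity, so it is an algebraic integer. If $H_A=0$, Theorem C shows that all these quotients are units.

Take $B=(0,\dots,k)$ and $B'=(0,\dots,k-1,k+1)$, and put $\xi=\sum_{a\in A}\omega^a$. The bialternant formula gives
$$\det M_{B'}=\xi\det M_B,\qquad\Delta_{B'}=(1+\omega+\dots+\omega^k)\Delta_B.$$
Since $1+\omega+\dots+\omega^k$ is a unit, so is $\xi$.

We now use Kummer's classical argument (compare [DH, §1.2]). The algebraic integer $\bar\xi/\xi$ has all its conjugates on $\mathbb T$. By Kronecker's theorem it equals $\pm\omega^j$ for some $j$. Reducing modulo $1-\omega$ gives $m\equiv\pm m\pmod p$, so the sign is $+$. The function $1_{-A}-1_{A+j}$ therefore gives a rational linear relation among the $p$-th roots of unity, and so is constant. Its sum is zero, so $-A=A+j$. For $m=3$ this makes $A$ a progression.

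It remains to count symmetric sets. Put $h=(p-1)/2$. Complementation preserves symmetry, so we may assume that $m=2r+1$ with $1\le r\le h-2$. The proportion of symmetric sets is at most
$$\frac{p\binom hr}{\binom pm}=\frac{(2r+1)\binom hr}{\binom{2h}{2r}}\le\frac{2r+1}{\binom hr}\le\frac4h.$$
The last step is immediate for $r=1$, and otherwise follows from $\binom hr\ge\binom h2$. ∎

## 3. Very small minors are negligible

From now on $H_A$ is finite, so (2) holds. For $b\in\mathbb Z_n^m$ put
$$F(b)=\det(\omega^{b_ia_j})=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,\omega^{\langle a^\pi,b\rangle},\qquad a^\pi=(a_{\pi(1)},\dots,a_{\pi(m)}).$$

**Proposition 2.** There is $\lambda=\lambda(k)$ such that
$$n^{-m}\sum_{b:\ 0<|F(b)|\le(2n)^{-\lambda}}\log^-|F(b)|=O(n^{-1/2}).$$

We need two lemmas. The first follows Habegger's approach to small sums of roots of unity; see also [D, §2].

**Lemma 3.** Given $r\ge1$ and $\varepsilon>0$, there are $\lambda\ge2$ and sets $E_q\subset\mu_q$ for $q\ge2$, with $|E_q|=O_{r,\varepsilon}(q^\varepsilon)$, having the following property. Suppose a sum of at most $r$ elements of $\mu_q$ has modulus at most $q^{-\lambda}$. Then its terms can be partitioned into blocks such that each block sum has modulus at most $q^{-2}$, and the ratio of any two terms in one block lies in $E_q$.

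*Proof.* We use induction on $r$, the case $r=1$ being vacuous. Let $\lambda'$ and $E'_q$ work for $r-1$. Let $X\subset[0,1]^{r-1}$ be the zero set of
$$f(x)=\sum_{j=0}^{r-1}e^{2\pi ix_j},\qquad x_0=0.$$

We claim that at each point of $X^{\rm alg}$ some nonempty proper subsum of $f$ vanishes. On a nonconstant analytic semialgebraic arc in $X$, group the indices according to whether $x_i-x_j$ is constant. There are at least two classes, and by (Ax) each class sums to zero. Points of such arcs are dense in $X^{\rm alg}$, and the vanishing of some subsum is a closed condition. This proves the claim.

Take $c$ and $\theta$ from (H). Choose $\Lambda\ge1/\theta$ with $2\pi r\,q^{-\theta\Lambda}\le q^{-\lambda'}$ for all $q\ge2$. The Łojasiewicz inequality gives $\operatorname{dist}(y,X)\le c'|f(y)|^\kappa$ on the cube, for some $c',\kappa>0$. So there is $\lambda\ge\lambda'$ such that, for all $q\ge2$, the bound $|f(y)|\le q^{-\lambda}$ implies $\operatorname{dist}(y,X)<q^{-\Lambda}$.

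Dividing a given small $r$-term sum by one of its terms, we obtain $f(y)$ with $y\in q^{-1}\mathbb Z^{r-1}\cap[0,1)^{r-1}$. If $y$ is within $q^{-\theta\Lambda}$ of $X^{\rm alg}$, then a nonempty proper subsum and its complement both have modulus at most $q^{-\lambda'}$. Apply the induction hypothesis to each.

By (H) there are at most $cq^\varepsilon$ other possible points $y$. For these use a single block, and add all the ratios of their terms to $E'_q$ to form $E_q$. ∎

The second lemma supplies the uniformity in $A$. Its idea is that all the vectors $a^\pi$ lie on one quadric.

**Lemma 4.** Partition $S_m$ into blocks of size at least $3$. Let $W\le\mathbb Z_n^m$ be generated by the differences $a^\pi-a^\rho$ with $\pi,\rho$ in the same block. Then $|W|\ge c_kn^2$, where $c_k>0$ depends only on $k$.

*Proof.* By the Smith normal form, there are a basis $w^{(1)},\dots,w^{(m)}$ of $\mathbb Z^m$ and positive integers $d_1\mid\dots\mid d_m\mid n$ such that the $d_iw^{(i)}$ generate the preimage of $W$ in $\mathbb Z^m$. Thus $|W|=\prod_i(n/d_i)\ge(n/d_2)^2$, and it suffices to bound $d=d_2$.

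Work in the ring $\mathbb Z_d$, where every element of $W$ becomes a multiple of $w=w^{(1)}$. Put $K=k!$. By (2), every difference of two distinct elements of $A$ divides $K$ in $\mathbb Z_d$.

Fix $\pi$ and put $x=a^\pi$. Two other permutations in its block give vectors $x+tw$ and $x+t'w$. Each of $tw$, $t'w$ and $(t'-t)w$ has a coordinate that is a difference of distinct elements of $A$. Hence $t$, $t'$ and $t'-t$ all divide $K$ in $\mathbb Z_d$.

The vectors $x$, $x+tw$ and $x+t'w$ have the same coordinate sum and the same sum of squares. So
$$t\sum_iw_i=0,\qquad 2t\langle x,w\rangle+t^2\langle w,w\rangle=0,\qquad 2t'\langle x,w\rangle+t'^2\langle w,w\rangle=0.$$
Eliminating $\langle w,w\rangle$ gives $2tt'(t'-t)\langle x,w\rangle=0$. Therefore
$$K\sum_iw_i=0,\qquad 2K^3\langle a^\pi,w\rangle=0\quad\text{for every }\pi.$$

Comparing two permutations that differ by a transposition gives $2K^4(w_i-w_j)=0$ for all $i,j$. Summing over $j$ gives $2mK^4w_i=0$. The coordinates of $w$ have greatest common divisor $1$, so $d\mid2mK^4$. ∎

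**Proof of Proposition 2.** The Galois conjugates of $F(b)$ are the numbers $F(tb)$, $t\in\mathbb Z_n^\times$, and each has modulus at most $m!$. If $F(b)\ne0$, their product is a nonzero integer, so
$$\sum_{t\in\mathbb Z_n^\times}\log^-|F(tb)|\le|\mathbb Z_n^\times|\log m!.\tag{3}$$
Summing (3) over a subgroup $G\le\mathbb Z_n^m$ gives
$$\sum_{b\in G,\ F(b)\ne0}\log^-|F(b)|\le|G|\log m!.\tag{4}$$

Apply Lemma 3 with $r=m!$, $q=2n$ and $\varepsilon=1/(2\,m!)$. Each $b$ in the sum to be estimated yields a partition of $S_m$, and no block is a singleton. There are two cases.

*Some block is a pair $\{\pi,\rho\}$.* Distinct elements of $\mu_{2n}$ are at distance at least $2/n$, so the two terms cancel exactly. Thus $2\langle a^\pi-a^\rho,b\rangle=0$. By (2), this equation defines a subgroup of index at least $n/(2k)$. There are $O(1)$ such subgroups, so by (4) these $b$ contribute $O(1/n)$.

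*All blocks have size at least $3$.* Fix the partition, and let $W$ be as in Lemma 4. The character $w\mapsto\omega^{\langle w,b\rangle}$ of $W$ is determined by at most $m!$ ratios of terms within blocks. So there are $O(n^{1/2})$ possibilities for it. Each character of $W$ arises from a proportion $1/|W|=O(n^{-2})$ of all $b$. As there are $O(1)$ partitions, the $b$ in this case have density $O(n^{-3/2})$. By (3), each has $\log^-|F(b)|=O(n)$. They contribute $O(n^{-1/2})$. ∎

## 4. Passing to a Mahler measure

Translating $A$ does not change $|\det M_B|$, so assume $0\in A$. A *lift* of $A$ consists of $u\in\mathbb Z_n$ and distinct integers $\alpha_j\equiv ua_j\pmod n$. We number $A$ so that $\alpha_1<\dots<\alpha_m$, and call $D=\alpha_m-\alpha_1$ the *width* of the lift. A similar compression of exponents is used in [DH].

**Lemma 5.** There is a lift of width $O(n^{1-1/k})$.

*Proof.* We may assume $n>k^2$. Put $Q=\lfloor(n/(k^2+1))^{1/k}\rfloor$, and divide $(\mathbb R/\mathbb Z)^k$ into $Q^k$ equal cubes. One cube contains the point $(ua/n)_{a\in A\setminus\{0\}}$ for at least $k^2+1$ values of $u$. Subtracting one of these values from all of them gives $k^2+1$ elements $u$ for which every $ua$ has a representative in $[-n/Q,n/Q]$.

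At most $k^2$ elements of $\mathbb Z_n$ have order at most $k$, so we can choose such a $u$ of order greater than $k$. By (2), the $ua_j$ are then distinct. ∎

Given a lift, let $\nu$ be the law of the random vector
$$v=(\omega^{a_jb}z^{\alpha_j})_{j=1}^m,$$
where $b\in\mathbb Z_n$ and $z\in\mathbb T$ are independent and uniform. Define
$$L=\mathbb E\log|\det(v_1,\dots,v_m)|,$$
where the rows $v_i$ are independent with law $\nu$. Let $\nu_0$ be Haar measure on $\mathbb T^m$.

**Lemma 6.** If the rows $v_i$ are independent and each has law $\nu$ or $\nu_0$, then
$$\mathbb P\big(|\det(v_1,\dots,v_m)|\le\eta\big)=O(\eta^{1/k^2}).$$
In particular $\log|\det|$ is integrable.

*Proof.* Multiply row $i$ coordinatewise by $(z_i^{\alpha_j})_j$, with the $z_i\in\mathbb T$ independent and uniform. This does not change the distribution.

Let $P_j$ be the leading $j\times j$ minor. As a Laurent polynomial in $z_j$ it has at most $j$ terms, and its top coefficient has modulus $|P_{j-1}|$. Since $|P_1|=1$, all the $P_j$ are almost surely nonzero. By (L), $\mathbb P(|P_j|\le\delta|P_{j-1}|)=O(\delta^{1/k})$ for $0<\delta<1$. Take $\delta=\eta^{1/k}$ and sum over $j=2,\dots,m$. ∎

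**Proposition 7.** For any lift of width $D$,
$$\tau(A)=L+O\Big(\frac Dn\log n+n^{-1/2}\Big).$$

*Proof.* Take $\lambda\ge k^2$ as in Proposition 2. Put $T=\lambda\log(2n)$ and $\ell(x)=\max(\log|x|,-T)$.

Since $H_A$ is finite, $F(b)=0$ exactly when $b$ has a repeated coordinate. This has probability $O(1/n)$. So (1) and Proposition 2 give
$$\tau(A)=\mathbb E_b\,\ell(F(b))+O(n^{-1/2}).$$
Lemma 6 gives
$$L=\mathbb E\,\ell(\det(v_1,\dots,v_m))+O(1/n).$$

If the variables $z_i$ defining the rows were uniform on $\mu_n$ instead of $\mathbb T$, the determinant would have the law of $F(b)$. Indeed, $\omega^{a_jb}\omega^{t\alpha_j}=\omega^{a_j(b+ut)}$.

Change the laws of the $z_i$ one at a time. With all other variables fixed, $|\det|^2$ is a trigonometric polynomial of degree at most $D$ in $z_i$. Each of its sublevel sets is therefore a union of at most $2D$ arcs, and the two laws assign it probabilities differing by $O(D/n)$. So the distribution functions of $|F(b)|$ and $|\det(v_1,\dots,v_m)|$ differ by $O(D/n)$ everywhere. The relevant values of $\ell$ lie in $[-T,\log m!]$, so the two expectations differ by $O(D\log n/n)$. ∎

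## 5. The lower bound

**Proposition 8.** If $A$ is not a progression, then $L\ge\beta$.

Put $h(x,y)=\log\max(|1-x|,|1-y|)$. For positive integers $r,s$, let $\Phi(r,s)$ be the mean of $h$ over the compact group
$$\Gamma_{r,s}=\{(x,y)\in\mathbb T^2:x^r=y^s\}.$$

Let $\operatorname{Cl}(\theta)=-\int_0^\theta\log|1-e^{it}|\,dt=\sum_{j\ge1}j^{-2}\sin j\theta$ be the Clausen function. By Jensen's formula,
$$\beta=\int_{\mathbb T}\log\max(1,|1+x|)=\operatorname{Cl}(\pi/3)/\pi.$$
The duplication formula gives $\operatorname{Cl}(2\pi/3)=\frac23\operatorname{Cl}(\pi/3)$. For $0\le\theta\le\pi$, splitting $\mathbb T$ into the two semicircles on which one term of the maximum dominates gives
$$\int_{\mathbb T}h(x,e^{\pm i\theta}x)=\frac1\pi\int_{\theta/2}^{\pi+\theta/2}\log|1-e^{it}|\,dt=\frac{\operatorname{Cl}(\theta/2)+\operatorname{Cl}(\pi-\theta/2)}\pi.\tag{5}$$

**Lemma 9.** If $(r,s)\notin\{(1,1),(2,2)\}$, then $\Phi(r,s)\ge\beta$.

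*Proof.* With arguments taken in $[-\pi,\pi]$,
$$h(x,y)=\log2-\int_0^\pi1_{|\arg x|\le t}\,1_{|\arg y|\le t}\;\tfrac12\cot\tfrac t2\,dt.$$
On $\Gamma_{r,s}$ each coordinate is uniform, and $x^iy^{-j}$ has nonzero mean only when $(i,j)\in\mathbb Z(r,s)$. By Parseval's identity, the product of the two indicators has mean
$$\frac{t^2}{\pi^2}+\frac2{\pi^2rs}\sum_{l\ge1}\frac{\sin(lrt)\sin(lst)}{l^2}.$$
We may integrate term by term, since $\int_0^\pi|\sin jt|\,dt/t=O(\log 2j)$. This gives
$$\Phi(r,s)=c_0-\frac1{\pi^2}\sum_{l\ge1}\frac1{l^2}\cdot\frac{J(l(r+s))-J(l|r-s|)}{rs},\tag{6}$$
where $c_0$ is an absolute constant and $J(j)=\int_0^\pi(1-\cos jt)\,\frac12\cot\frac t2\,dt$.

We have $J(0)=0$ and
$$J(j)-J(j-1)=\tfrac12\int_0^\pi\big(\sin jt+\sin(j-1)t\big)\,dt.$$
These increments are $1,1,\frac13,\frac13,\frac15,\frac15,\dots$, which are positive and nonincreasing.

Suppose $r\ne s$, and by symmetry take $r<s$. The numerator in (6) is a sum of $2lr$ consecutive increments, starting at an index at least $l+1$. It is therefore at most $r\,(J(3l)-J(l))$. Since $s\ge2$, termwise comparison gives
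$$\Phi(r,s)\ge\Phi(1,2)=\int_{\mathbb T}\log\max(|1-y^2|,|1-y|)=\beta.$$

Suppose $r=s\ge3$. As $J(j)/j$ is nonincreasing, $J(2lr)/r^2\le J(6l)/9$. Hence, using (5),
$$\Phi(r,r)\ge\Phi(3,3)=\frac23\cdot\frac{\operatorname{Cl}(\pi/3)+\operatorname{Cl}(2\pi/3)}\pi=\frac{10}9\beta.\qquad∎$$

**Proof of Proposition 8.** By Jensen's formula, a one-variable Laurent polynomial $g$ with extreme coefficients $c,c'$ satisfies
$$\mathfrak m(g)\ge\log\max(|c|,|c'|).\tag{7}$$
Apply this in the variable $z$ of one row. It shows that deleting that row together with the first or last column cannot increase $\mathbb E\log|\det|$. Repeating, we get $L\ge L_3$, where $L_3$ is the corresponding expectation for three rows and any three consecutive columns.

Since $A$ is not a progression, we can choose the columns $j-1,j,j+1$ with $a_j-a_{j-1}\ne a_{j+1}-a_j$. Each row is then proportional to $(1,x,xy)$, where
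$$(x,y)=\big(\omega^{(a_j-a_{j-1})b}z^{g},\ \omega^{(a_{j+1}-a_j)b}z^{g'}\big),$$
with $g=\alpha_j-\alpha_{j-1}>0$ and $g'=\alpha_{j+1}-\alpha_j>0$.

This pair is Haar distributed on a closed subgroup of $\mathbb T^2$. The annihilator of that subgroup contains $(ng',-ng)$ and lies on the line through this vector. So the subgroup is $\Gamma_{r,s}$ for some $r,s\ge1$. Our choice of $j$ excludes $(r,s)=(1,1)$.

Apply (7) to the third row. The two extreme cofactors have moduli $|1-x_1/x_2|$ and $|1-y_1/y_2|$. The pair $(x_1/x_2,y_1/y_2)$ is again Haar distributed on $\Gamma_{r,s}$. Hence $L_3\ge\Phi(r,s)$, and Lemma 9 finishes the proof unless $r=s=2$.

In that case the rows are proportional to $(1,x_i,\epsilon_ix_i^2)$, with independent uniform $x_i\in\mathbb T$ and $\epsilon_i=\pm1$. Condition on the signs. If they are all equal, the determinant is a Vandermonde determinant up to sign, and the conditional expectation is $0$. Otherwise, which has probability $3/4$, apply (7) to a row such that the other two rows have opposite signs. By (5) with $\theta=\pi$,
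$$L_3\ge\frac34\cdot\frac{2\operatorname{Cl}(\pi/2)}\pi=0.437\ldots>\beta.\qquad∎$$

## 6. The upper bound and the main theorems

**Proposition 10.** $L\le\gamma_m$.

*Proof.* Let $I_j$ be the value of $\mathbb E\log|\det|$ when $j$ rows have law $\nu$ and the others have law $\nu_0$, all independent. These numbers are finite by Lemma 6, and $I_0=\gamma_m$, $I_m=L$. Dividing each column by its entry in the first row shows that $I_1=I_0$. So it suffices to prove that the sequence $(I_j)$ is concave. We reduce this to the classical negativity of logarithmic energy on the Riemann sphere.

For $1\le j\le m-1$,
$$I_{j+1}-2I_j+I_{j-1}=\mathbb E\iint\log|\det(v,v',v_3,\dots,v_m)|\,d(\nu-\nu_0)(v)\,d(\nu-\nu_0)(v'),$$
where $j-1$ of the rows $v_3,\dots,v_m$ have law $\nu$ and the rest have law $\nu_0$. Almost surely these rows are linearly independent and the integrand is $(\nu+\nu_0)^{\otimes2}$-integrable. Fix such rows.

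There is a linear map $P:\mathbb C^m\to\mathbb C^2$ with $\det(v,v',v_3,\dots,v_m)=\det(Pv,Pv')$. Put $w=Pv/\|Pv\|$ and $w'=Pv'/\|Pv'\|$. Since $|\det(w,w')|^2=1-|\langle w,w'\rangle|^2$ for the Hermitian inner product, the integrand equals
$$\log\|Pv\|+\log\|Pv'\|-\sum_{l\ge1}\frac{|\langle w,w'\rangle|^{2l}}{2l}.$$
Each of these three terms is bounded above, so each is integrable. The first two integrate to $0$, because $\nu-\nu_0$ has total mass $0$. The series can be integrated term by term, by monotone convergence for each of the four product measures. Finally,
$$\iint|\langle w,w'\rangle|^{2l}\,d(\nu-\nu_0)\,d(\nu-\nu_0)=\Big\|\int(w\otimes\bar w)^{\otimes l}\,d(\nu-\nu_0)\Big\|^2\ge0.$$
Hence the second difference is at most $0$. ∎

**Proof of Theorem B(1) and Theorem A.** Suppose $H_A$ is finite and $A$ is not a primitive progression. By Lemma 1, $A$ is not a progression at all. Lemma 5 and Proposition 7 give $\tau(A)=L+O(n^{-1/k}\log n)$, and Propositions 8 and 10 give $\beta\le L\le\gamma_m$. This is B(1).

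For large $n$ it implies $\tau(A)>0$, so $H_A\ne0$. Together with Lemma 1, this proves Theorem A. ∎

**Proof of Theorem B(3).** For prime $n$ the group $H_A$ is finite by [LMR]. Use the lift with $u=1$ and the given integers. Its width is bounded, so $\tau(A)\to\mathfrak m(\det(x_i^{\alpha_j}))$ by Proposition 7.

Divide by the Vandermonde determinant, whose Mahler measure is $0$. For $\{0,1,3\}$ the quotient is $S=x_1+x_2+x_3$, which has measure $\beta$. For $\{0,1,3,4\}$ the quotient is $\sum_{i<j}x_ix_j$, which equals $x_4S+x_1x_2x_3\bar S$ on the torus. Integrating its log modulus over $x_4$ gives $\log|S|$, so its measure is again $\beta$. ∎

**Proof of Theorem B(2).** Call $r\in\mathbb Z^m\setminus\{0\}$ a *relation* of $A$ if $\sum r_j=0$ and $\sum r_ja_j\equiv0\pmod p$. Consider a sequence of sets with $p\to\infty$ whose shortest relations have length tending to infinity. Use the lifts of Lemma 5.

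Multiply each row by an independent uniform scalar in $\mathbb T$, which does not change $|\det|$. A nontrivial character of $\mathbb T^m$ then has mean zero unless it is a relation. So the law of a row converges weakly to $\nu_0$. By the uniform tail bound of Lemma 6, $L\to\gamma_m$, and hence $\tau(A)\to\gamma_m$.

Thus for each $\delta>0$ there is a bound $R_\delta$ such that $|\tau(A)-\gamma_m|\le\delta$ whenever $p$ is large and $A$ has no relation of length at most $R_\delta$. Only a proportion $O_{k,\delta}(1/p)$ of sets have such a relation. With B(1), this gives the limit of the maximum.

*The value of $\gamma_3$.* Normalizing the first row and column to ones turns the determinant into $(1-x)(1-y)-(1-z)(1-w)$. D'Andrea and Lalín [DL] showed that its Mahler measure is $9\zeta(3)/(2\pi^2)$.

*The size of $\gamma_m$.* In the rest of the proof all constants are absolute. Write $|\det|$ as the product of the distances from each row to the span of the earlier rows. Conditionally on the earlier rows, the squared distance is $\|Pv\|^2$. Here $v$ has law $\nu_0$, and $P$ is an orthogonal projection whose rank $d$ runs through $m,\dots,1$. Put $Y=\|Pv\|^2/d$. Then
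$$\mathbb EY=1,\qquad\operatorname{Var}Y=d^{-2}\sum_{i\ne j}|P_{ij}|^2\le1/d.$$

For any unit vector $c$ we have $\mathbb P(|\langle v,c\rangle|\le\eta)=O(\sqrt\eta)$. If some $|c_j|\ge\sqrt\eta$, this follows by conditioning on the other coordinates of $v$. Otherwise it follows from the Berry–Esseen theorem applied to the real part. Hence $\mathbb E|\langle v,c\rangle|^{-1/4}=O(1)$.

Now $Y$ is the average of $|\langle v,c\rangle|^2$ over unit vectors $c$ in the range of $P$. By convexity $\mathbb EY^{-1/8}=O(1)$, so $\mathbb E(\log^-Y)^2=O(1)$. The Cauchy–Schwarz and Chebyshev inequalities give
$$0\le-\mathbb E\log Y\le2\,\mathbb E|Y-1|+O\big(\mathbb P(Y<\tfrac12)^{1/2}\big)=O(d^{-1/2}).$$
Summing over $d$ yields $\gamma_m=\frac12\log m!-O(\sqrt m)$. By Stirling's formula, $e^{\gamma_m/m}=(1+O(m^{-1/2}))\sqrt{m/e}$. ∎

## References

[Ax] J. Ax, On Schanuel's conjectures, *Ann. of Math.* 93 (1971), 252–268.

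[DL] C. D'Andrea and M. Lalín, On the Mahler measure of resultants in small dimensions, *J. Pure Appl. Algebra* 209 (2007); arXiv:math/0604359.

[D] V. Dimitrov, Convergence to the Mahler measure and the distribution of periodic points for algebraic Noetherian $\mathbb Z^d$-actions, arXiv:1611.04664.

[DH] V. Dimitrov and P. Habegger, Galois orbits of torsion points near atoral sets, *Algebra Number Theory* 18 (2024); arXiv:1909.06051.

[H] P. Habegger, Diophantine approximations on definable sets, *Selecta Math.* 24 (2018); arXiv:1608.04547.

[K] G. Kalai, Enumeration of $\mathbb Q$-acyclic simplicial complexes, *Israel J. Math.* 45 (1983), 337–351.

[L] W. Lawton, A problem of Boyd concerning geometric means of polynomials, *J. Number Theory* 16 (1983), 356–362.

[LMR] N. Linial, R. Meshulam and M. Rosenthal, Sum complexes – a new family of hypertrees, *Discrete Comput. Geom.* 44 (2010); arXiv:0903.1359.

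[Me] R. Meshulam, Sum complexes and uncertainty numbers, arXiv:1212.3421.

[Mé] A. Mészáros, The homology torsion growth of determinantal hypertrees, arXiv:2506.14694.
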